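\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathbb{I}}

\begin{document}

\title{The optimal $W_1$ continuity bound for the von Neumann entropy, up to one bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine up to one bit the largest difference between the von Neumann entropies of two states of $n$ spins at a given quantum Wasserstein distance of order $1$, for every $n$, every spin dimension and every distance.
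Our bound is strictly smaller than that of [De Palma and Trevisan, Ann. Henri Poincar\'e 24, 4237 (2023)] at every nonzero distance.
It follows from a majorization theorem that relates the spectra of the two states, and which also solves the problem up to one bit when the spectrum of the state with smaller entropy is prescribed.
The bound is exact for one and two spins, and it is exact for four spins if and only if they are not qubits.
On the lattice $\mathbb{Z}^d$ we obtain the exact modulus of continuity of the specific entropy.
Finally, we prove that the bound of De Palma and Trevisan holds with no loss for relative entropies of resource, including the relative entropy of entanglement.
\end{abstract}

\section{Introduction}

Two probability distributions on strings are close in Ornstein's $\bar d$-distance \cite{Orn} if they can be coupled so that few symbols differ on average.
The record of the differing symbols then has small entropy, and so the two distributions have nearly the same entropy per symbol \cite[Proposition 8]{PW}.

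Ref. \cite{DMTL} extended this distance to quantum spins.
The resulting quantum $W_1$ distance is not defined through couplings, and the classical argument does not apply to it.
Nevertheless, De Palma and Trevisan \cite[Theorem 9.1]{DT} proved that any two states of $n$ spins of dimension $q$ satisfy
\begin{equation}\label{eq:DT}
\left|S(\rho)-S(\sigma)\right|\le n\,\phi\left(\frac{\|\rho-\sigma\|_{W_1}}{n}\right),\qquad \phi(w)=h_2(w)+w\ln\left(q^2-1\right),
\end{equation}
where $h_2$ is the binary entropy.
This inequality yields the continuity of the specific entropy on infinite lattices, and it has become a basic tool in the study of almost i.i.d.\ sources \cite{GDL,MSR,GLHL}.
To our knowledge it is the best bound available.
It has been described as optimal \cite{GLHL}, but we know of no matching lower bound in the literature.

\subsection{Our contribution}

We study the optimal modulus of continuity
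\begin{equation}
F(W)=\max\left\{|S(\rho)-S(\sigma)|:\|\rho-\sigma\|_{W_1}\le W\right\}.
\end{equation}
The quantity $n\phi(w)$ is the entropy of a random Pauli error that hits each spin independently with probability $w$.
There are $q^{2n}$ Pauli errors, but the Hilbert space has room to distinguish only $q^n$ of them.
Let $\Psi(W)$ be the largest entropy of a random error that has mean weight at most $W$ and takes \emph{at most $q^n$ values}.
Our main result (Theorem \ref{thm:main}) is that for all $n$, $q$ and $W$
\begin{equation}\label{eq:intro}
\Psi(W)-\ln2<F(W)\le\Psi(W)\,.
\end{equation}
The upper bound is strictly stronger than \eqref{eq:DT} at every nonzero distance, and for $n=1$ it is Audenaert's sharp inequality \cite{Aud}.

We derive the upper bound from a substitute for the missing coupling (Theorem \ref{thm:maj}): the spectrum of $\rho$ majorizes the joint distribution of an eigenvector label of $\sigma$ and an error of mean weight at most $\|\rho-\sigma\|_{W_1}$.
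This statement controls every Schur-concave function of $\rho$.
It also determines up to one bit the largest value of $S(\rho)$ for each prescribed spectrum of $\sigma$ (Theorem \ref{thm:spec}).

Let $w^*\in(0,1-q^{-2})$ be the solution of $\phi(w^*)=\ln q$.
Corollary \ref{cor:asym} gives $F(nw)$ up to an exponentially small error for every fixed $w\neq w^*$, and gives $F(nw^*)=n\ln q-\frac12\ln n+\ln\ln n+O(1)$.
It shows that \eqref{eq:DT} is correct to leading order in $n$ precisely for $w\le w^*$, so that in this range only lower-order improvements are possible.
Theorem \ref{thm:lattice} gives the exact modulus of continuity of the specific entropy on $\mathbb{Z}^d$.

In a second direction, we prove that \eqref{eq:DT} is a special case of an inequality between relative entropies (Theorem \ref{thm:rel}).
As a consequence, the right-hand side of \eqref{eq:DT} also bounds the variation of the relative entropy of entanglement.
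This improves the bound of \cite[Proposition 3.1]{MSR} by a factor of at least $3$ (Corollary \ref{cor:res}).

We do not compute $F$ exactly for all $n$ and $q$, and the natural guess $F=\Psi$ is false in general.
We prove that it holds for $n\le2$, that it holds for $n=4$ if and only if $q\ge3$, and that for each $q$ it fails for all large $n$ (Theorem \ref{thm:exact} and Remark \ref{rem:large}).

Section \ref{sec:defs} fixes the notation and Section \ref{sec:maj} proves the majorization theorem.
Sections \ref{sec:cont}, \ref{sec:lattice} and \ref{sec:rel} treat the entropy, the specific entropy and the relative entropy.
Section \ref{sec:exact} deals with equality, and Section \ref{sec:persp} lists open problems.
Appendix \ref{app:W1} states the known properties of the $W_1$ distance that we use, and Appendix \ref{app:proofs} contains two deferred proofs.

\subsection{Related approaches}

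The proof of \eqref{eq:DT} in \cite{DT} shows that the distance operator of a subspace \cite{OW,EH} has Lipschitz constant at most $1$.
It then reduces general states to flat ones through typical subspaces of tensor powers.
Our Proposition \ref{prop:env} extends the first step from a single subspace to a weighted basis, in the spirit of McShane's inf-convolution \cite{McS}; Lipschitz conditions on spectral subspaces also appear in \cite{KW}.
We do not need the second step, and this is what preserves the information on finite $n$.

The count of $q^n$ distinguishable errors is the one behind the quantum Hamming bound \cite{EM}.
Our lower bound is a random coding argument, and $w^*$ is the zero of the hashing rate \cite{BDSW}.
For the trace distance, continuity bounds based on majorization were obtained in \cite{HD}.

Section \ref{sec:rel} builds on two recent ideas.
Mazzola, Sutter and Renner \cite{MSR} bound the Lipschitz constant of the logarithm of a state after local noise.
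Berta, Costa Rico, Kossmann, Lami and Zeiss \cite{BCKLZ} use a sharp operator sandwich for one noisy system to obtain the optimal trace-distance continuity of the conditional entropy.
We apply the noise to a test observable instead of a state, as in classical log-Harnack inequalities \cite{Wang}.

\section{The quantum \texorpdfstring{$W_1$}{W1} distance and local errors}\label{sec:defs}

We follow the notation of \cite{DT}.
Let $\Lambda$ be a set of $n\ge1$ spins of dimension $q\ge2$, with Hilbert space $\mathcal{H}_\Lambda$ of dimension $N=q^n$.
For $X\subseteq\Lambda$, we write $\mathfrak{U}_X$ for the operators acting only on $X$ and $\mathcal{O}_X$ for the self-adjoint ones.
The set of states is $\mathcal{S}_\Lambda$.
The letter $S$ denotes both the von Neumann and the Shannon entropy, and $S(\rho\|\omega)=\Tr[\rho(\ln\rho-\ln\omega)]$.

\begin{defn}[$W_1$ norm and Lipschitz constant \cite{DMTL}]
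For $\Delta,H\in\mathcal{O}_\Lambda$ with $\Tr\,\Delta=0$, set
\begin{align}
\|\Delta\|_{W_1}&=\frac12\min\left\{\sum_{x\in\Lambda}\|\Delta^{(x)}\|_1:\Delta^{(x)}\in\mathcal{O}_\Lambda,\ \Tr_x\Delta^{(x)}=0,\ \sum_{x\in\Lambda}\Delta^{(x)}=\Delta\right\},\\
\|H\|_L&=\max_{x\in\Lambda}\partial_xH\,,\qquad\partial_xH=2\min_{K\in\mathcal{O}_{\Lambda\setminus x}}\|H-K\|_\infty\,.
\end{align}
\end{defn}

Shifting $K$ by $\frac{\beta}{2}\Id$ shows that
\begin{equation}\label{eq:sandwich}
K\in\mathcal{O}_{\Lambda\setminus x}\,,\quad 0\le H-K\le\beta\,\Id\quad\Longrightarrow\quad\partial_xH\le\beta\,.
\end{equation}

Let $A_0=\Id,A_1,\ldots,A_{q^2-1}$ be the Weyl (generalized Pauli) unitaries on $\mathbb{C}^q$.
An \emph{error} is a string $u\in\mathcal{E}=\{0,\ldots,q^2-1\}^\Lambda$, and it acts as $A_u=\bigotimes_xA_{u_x}$.
These operators form a basis of $\mathfrak{U}_\Lambda$ with $\Tr[A_u^\dag A_v]=N\delta_{uv}$.
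The \emph{weight} $|u|$ is the number of nonzero entries of $u$, and there are $D_k=\binom nk(q^2-1)^k$ errors of weight $k$.

\begin{defn}
Let $\mathcal{B}\subset\mathcal{E}$ consist of $N$ errors of smallest weight, and let $0=\ell_1\le\ldots\le\ell_N$ be their weights.
For $\beta,W\ge0$, set
\begin{equation}
Z(\beta)=\sum_{j=1}^Ne^{-\beta\ell_j}\,,\qquad\Psi(W)=\inf_{\beta\ge0}\left(\beta W+\ln Z(\beta)\right).
\end{equation}
\end{defn}

By the Gibbs variational principle, every distribution $p$ on $\mathcal{E}$ with at most $N$ atoms satisfies
\begin{equation}\label{eq:Gibbs}
S(p)\le\beta\sum_up(u)\,|u|+\ln Z(\beta)\,.
\end{equation}
Equality requires exactly $N$ atoms, with masses $e^{-\beta\ell_j}/Z(\beta)$.
The distribution $p_\beta\propto e^{-\beta|u|}$ on $\mathcal{B}$ achieves equality.
As $\beta$ grows from $0$ to $\infty$, its mean weight decreases continuously from $\overline W=\frac1N\sum_j\ell_j$ to $0$.
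Hence
\begin{equation}\label{eq:primal}
\Psi(W)=\max\left\{S(p):\left|\mathrm{supp}\,p\right|\le N,\ \sum_up(u)\,|u|\le W\right\}.
\end{equation}
The maximum is attained at the $p_\beta$ with mean weight $\min\{W,\overline W\}$, where $p_\infty$ is the point mass at $0$.

\section{\texorpdfstring{$W_1$}{W1} distance and majorization}\label{sec:maj}

For probability distributions $P$ and $\mu$ on finite sets, we write $P\prec\mu$ if $P$ is a convex combination of rearrangements of $\mu$, after padding with zeros.
Given a probability vector $\lambda=(\lambda_1,\ldots,\lambda_N)$ and $W\ge0$, let $\mathcal{P}(\lambda,W)$ be the set of the distributions $P$ on $\{1,\ldots,N\}\times\mathcal{E}$ with
\begin{equation}
\sum_uP(i,u)=\lambda_i\quad\text{for all }i\,,\qquad\sum_{i,u}P(i,u)\,|u|\le W\,.
\end{equation}

\begin{thm}[$W_1$ majorization]\label{thm:maj}
Let $\rho,\sigma\in\mathcal{S}_\Lambda$ have eigenvalues $\mu$ and $\lambda$, respectively, and let $\|\rho-\sigma\|_{W_1}\le W$.
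Then there exists $P\in\mathcal{P}(\lambda,W)$ with $P\prec\mu$.
\end{thm}

In particular, $f(\mu)\le\sup_{P\in\mathcal{P}(\lambda,W)}f(P)$ for every Schur-concave function $f$ that ignores zero entries, such as the R\'enyi entropy of any order.

\subsection{Proof of Theorem \ref{thm:maj}}

We first turn an arbitrary observable into a Lipschitz one, with control on its eigenvalues.

\begin{prop}[Lipschitz envelope]\label{prop:env}
Let $\psi_1,\ldots,\psi_N$ be an orthonormal basis of $\mathcal{H}_\Lambda$ and let $g\in\mathbb{R}^N$.
Let $\xi_1\le\xi_2\le\ldots$ be the numbers $g_i+|u|$, listed with multiplicity over all pairs $(i,u)$.
Then there exists $H\in\mathcal{O}_\Lambda$, with eigenvalues $h_1\le\ldots\le h_N$, such that
\begin{equation}
\|H\|_L\le1\,,\qquad\langle\psi_i|H|\psi_i\rangle\le g_i\,,\qquad h_j\ge\xi_j\qquad(1\le i,j\le N)\,.
\end{equation}
\end{prop}

\begin{proof}
For $t\in\mathbb{R}$, let $\Pi_t$ be the orthogonal projector onto
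\begin{equation}
\mathcal{V}_t=\mathrm{span}\left\{A_u\psi_i:g_i+|u|\le t\right\}.
\end{equation}
The family $\Pi_t$ is increasing and right-continuous.
It vanishes for $t<a=\min_ig_i$ and equals $\Id$ for $t\ge\max_ig_i$.
Therefore $\Pi_t$ is the spectral projector on $(-\infty,t]$ of
\begin{equation}
H=a\,\Id+\int_a^\infty(\Id-\Pi_t)\,dt\,.
\end{equation}
Since $\psi_i\in\mathcal{V}_{g_i}$, we have $\langle\psi_i|H|\psi_i\rangle\le g_i$.
Since $\dim\mathcal{V}_t\le|\{j:\xi_j\le t\}|$ for all $t$, we have $h_j\ge\xi_j$.

Fix $x\in\Lambda$, and let $\Pi_{t,x}$ project onto the span of $\mathfrak{U}_x\mathcal{V}_t$.
This subspace is invariant under the $*$-algebra $\mathfrak{U}_x$, so $\Pi_{t,x}\in\mathcal{O}_{\Lambda\setminus x}$.
For $B\in\mathfrak{U}_x$, the operator $BA_u$ is a linear combination of the $A_v$ with $|v|\le|u|+1$.
Hence $\Pi_t\le\Pi_{t,x}\le\Pi_{t+1}$.
The operator $K=a\,\Id+\int_a^\infty(\Id-\Pi_{t,x})\,dt$ belongs to $\mathcal{O}_{\Lambda\setminus x}$, and
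\begin{equation}
0\le H-K=\int_a^\infty(\Pi_{t,x}-\Pi_t)\,dt\le\int_a^\infty(\Pi_{t+1}-\Pi_t)\,dt=\int_a^{a+1}(\Id-\Pi_t)\,dt\le\Id\,.
\end{equation}
By \eqref{eq:sandwich}, $\partial_xH\le1$.
\end{proof}

Now write $\sigma=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$ and order $\mu_1\ge\ldots\ge\mu_N$.
Let $\mathcal{K}$ be the polytope of the distributions $P\prec\mu$ on $\{1,\ldots,N\}\times\mathcal{E}$.
For any $g\in\mathbb{R}^N$, with $H$ as in Proposition \ref{prop:env}, we have
\begin{equation}
\min_{P\in\mathcal{K}}\sum_{i,u}P(i,u)\left(g_i+|u|\right)\overset{\mathrm{(a)}}{\le}\sum_{j=1}^N\mu_j\xi_j\overset{\mathrm{(b)}}{\le}\Tr[\rho H]\overset{\mathrm{(c)}}{\le}\Tr[\sigma H]+W\le\sum_i\lambda_ig_i+W\,.
\end{equation}
In (a) we place the mass $\mu_j$ on the pair corresponding to $\xi_j$.
Step (b) uses $\xi_j\le h_j$ and the trace inequality $\sum_j\mu_jh_j\le\Tr[\rho H]$, and (c) is \eqref{eq:duality}.
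Take the supremum over $g$, and exchange it with the minimum by linear programming duality:
\begin{equation}
\min_{P\in\mathcal{K}}\ \sup_{g\in\mathbb{R}^N}\left\{\sum_{i,u}P(i,u)\,|u|+\sum_ig_i\Big(\sum_uP(i,u)-\lambda_i\Big)\right\}\le W\,.
\end{equation}
The supremum is finite only when the first marginal of $P$ is $\lambda$.
Any minimizer therefore belongs to $\mathcal{P}(\lambda,W)$. \qed

\section{\texorpdfstring{$W_1$}{W1} continuity of the von Neumann entropy}\label{sec:cont}

\begin{thm}[Optimal $W_1$ continuity up to one bit]\label{thm:main}
All $\rho,\sigma\in\mathcal{S}_\Lambda$ satisfy
\begin{equation}\label{eq:main}
|S(\rho)-S(\sigma)|\le\Psi\left(\|\rho-\sigma\|_{W_1}\right).
\end{equation}
Conversely, for every $W\ge0$ there exist a pure state $\sigma$ and a state $\rho$ with $\|\rho-\sigma\|_{W_1}\le W$ and $S(\rho)>\Psi(W)-\ln2$.
\end{thm}

\begin{prop}[Comparison with \eqref{eq:DT}]\label{prop:strict}
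For $0<w\le1$ we have $\Psi(nw)<n\phi(w)$.
Moreover, $\Psi(nw)\le n\phi_*(w)$ for $0\le w\le1$, where $\phi_*(w)=\phi(\min\{w,w^*\})$.
\end{prop}

\begin{proof}
Let $0<w\le1-q^{-2}$.
Among all distributions on $\mathcal{E}$ with mean weight at most $nw$, the entropy is maximized only by the Gibbs distribution
\begin{equation}\label{eq:product}
\pi_w(u)=(1-w)^{n-|u|}\left(\frac{w}{q^2-1}\right)^{|u|},\qquad S(\pi_w)=n\phi(w)\,.
\end{equation}
Since $\pi_w$ has $N^2>N$ atoms, \eqref{eq:primal} gives $\Psi(nw)<n\phi(w)$.
For $w>1-q^{-2}$ we have $n\phi(w)\ge n\ln(q^2-1)>n\ln q\ge\Psi(nw)$.
The second statement follows from the first, from $\Psi(0)=0$ and from $\Psi\le n\ln q$.
\end{proof}

\begin{rem}
For $n=1$ and $W\le1-1/q$ we have $\Psi(W)=h_2(W)+W\ln(q-1)$.
Thus \eqref{eq:main} contains the inequality of \cite{Aud}, whereas \eqref{eq:DT} has $q^2-1$ in place of $q-1$.
\end{rem}

The method also applies when the spectrum of $\sigma$ is known.
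Set
\begin{equation}
c=\frac{N}{N^2-1}\,,\qquad\eta(y)=-y\ln\left(y+c\,(1-y)\right),\qquad\widetilde S(P)=\sum_z\eta(P(z))\,.
\end{equation}
The function $\eta$ is concave on $[0,1]$ because $0<c<1$.
Hence the following quantity is the value of a classical concave maximization problem:
\begin{equation}
G(\lambda,W)=\max_{P\in\mathcal{P}(\lambda,W)}\widetilde S(P)\,.
\end{equation}

\begin{thm}[Prescribed spectrum]\label{thm:spec}
For every probability vector $\lambda$ of length $N$ and every $W\ge0$,
\begin{equation}
G(\lambda,W)\le\max S(\rho)<G(\lambda,W)+\ln2\,,
\end{equation}
where the maximum runs over the pairs $\rho,\sigma\in\mathcal{S}_\Lambda$ such that $\sigma$ has eigenvalues $\lambda$ and $\|\rho-\sigma\|_{W_1}\le W$.
\end{thm}

\begin{cor}[Large systems]\label{cor:asym}
Fix $q$ and $0<w\le1$.
There exists $\kappa>0$ such that, as $n\to\infty$,
\begin{equation}
F(nw)=\begin{cases}n\phi(w)-O(e^{-\kappa n})&\text{if }w<w^*,\\ n\ln q-\frac12\ln n+\ln\ln n+O(1)&\text{if }w=w^*,\\ n\ln q-O(e^{-\kappa n})&\text{if }w>w^*.\end{cases}
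\end{equation}
\end{cor}

The corollary is proved in Appendix \ref{app:asym}.
It shows that \eqref{eq:DT} is not optimal up to an additive constant, even when combined with the trivial bound $n\ln q$.

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}

Let $\|\rho-\sigma\|_{W_1}\le W$ and take $P$ from Theorem \ref{thm:maj}.
Write $P=\sum_k\theta_kP_k$, where the $\theta_k>0$ sum to $1$ and each $P_k$ is a rearrangement of $\mu$.
Let $\lambda^k$ be the first marginal of $P_k$.
For every $\beta\ge0$,
\begin{align}\label{eq:chain}
S(\rho)=\sum_k\theta_kS(P_k)&=\sum_k\theta_k\Big(S(\lambda^k)+\sum_{i:\lambda_i^k>0}\lambda^k_i\,S\left(P_k(\,\cdot\,|i)\right)\Big)\nonumber\\
&\overset{\mathrm{(a)}}{\le}\sum_k\theta_kS(\lambda^k)+\beta W+\ln Z(\beta)\overset{\mathrm{(b)}}{\le}S(\sigma)+\beta W+\ln Z(\beta)\,.
\end{align}
Step (a) applies \eqref{eq:Gibbs} to each conditional distribution, which has at most $N$ atoms because $P_k$ does.
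Step (b) is the concavity of the entropy, with $\sum_k\theta_k\lambda^k=\lambda$.
Taking the infimum over $\beta$ and exchanging $\rho$ with $\sigma$ gives \eqref{eq:main}. \qed

\subsection{Proof of the lower bound and of Theorem \ref{thm:spec}}

\begin{prop}[Random eigenvectors]\label{prop:random}
For every $P\in\mathcal{P}(\lambda,W)$ there exist $\rho,\sigma\in\mathcal{S}_\Lambda$ such that $\sigma$ has eigenvalues $\lambda$, $\|\rho-\sigma\|_{W_1}\le W$ and $S(\rho)\ge\widetilde S(P)$.
\end{prop}

\begin{proof}
Let $\psi_1,\ldots,\psi_N$ be the columns of a Haar-random unitary, let $\psi_{iu}=A_u\psi_i$, and put
\begin{equation}
\sigma=\sum_i\lambda_i\,|\psi_i\rangle\langle\psi_i|\,,\qquad\rho=\sum_{i,u}P(i,u)\,|\psi_{iu}\rangle\langle\psi_{iu}|\,.
\end{equation}
By \eqref{eq:error} and the triangle inequality, $\|\rho-\sigma\|_{W_1}\le W$.

We claim that $\mathbb{E}\,|\langle\psi_{iu}|\psi_{jv}\rangle|^2\le c$ whenever $(i,u)\ne(j,v)$.
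If $u=v$, the overlap vanishes.
Otherwise $B=A_u^\dag A_v$ is a traceless unitary, and
\begin{equation}
\mathbb{E}\,|\langle\psi_i|B|\psi_i\rangle|^2=\frac{|\Tr B|^2+\Tr[B^\dag B]}{N(N+1)}=\frac1{N+1}\le c\,.
\end{equation}
Since $\sum_j|\langle\psi_i|B|\psi_j\rangle|^2=1$, by symmetry each term with $j\ne i$ has expectation $\frac{1}{N-1}\left(1-\frac1{N+1}\right)=c$.
This proves the claim, and therefore
\begin{equation}
\mathbb{E}\,\langle\psi_{iu}|\rho|\psi_{iu}\rangle\le P(i,u)+c\left(1-P(i,u)\right).
\end{equation}
Summing over the pairs with $P(i,u)>0$ and using Jensen's inequality twice, we get
\begin{equation}
\mathbb{E}\,S(\rho)=-\sum_{i,u}P(i,u)\,\mathbb{E}\,\langle\psi_{iu}|\ln\rho|\psi_{iu}\rangle\ge-\sum_{i,u}P(i,u)\ln\mathbb{E}\,\langle\psi_{iu}|\rho|\psi_{iu}\rangle\ge\widetilde S(P)\,.
\end{equation}
Some basis thus achieves $S(\rho)\ge\widetilde S(P)$.
\end{proof}

If a distribution $p$ has at most $N$ atoms, Jensen's inequality gives
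\begin{equation}\label{eq:bit}
S(p)-\widetilde S(p)=\sum_{z:p(z)>0}p(z)\ln\left(1+c\,\frac{1-p(z)}{p(z)}\right)\le\ln\left(1+c\,(N-1)\right)<\ln2\,.
\end{equation}
Apply Proposition \ref{prop:random} with $\lambda=(1,0,\ldots,0)$ and with $P(1,\cdot)$ equal to a maximizer in \eqref{eq:primal}.
Together with \eqref{eq:bit}, this completes the proof of Theorem \ref{thm:main}.

The first inequality of Theorem \ref{thm:spec} is Proposition \ref{prop:random}.
For the second one, take $P\prec\mu$ from Theorem \ref{thm:maj}.
Then \eqref{eq:bit} and the concavity of $\eta$ give
\begin{equation}
S(\rho)<\widetilde S(\mu)+\ln2\le\widetilde S(P)+\ln2\le G(\lambda,W)+\ln2\,.
\end{equation}
\qed

\section{\texorpdfstring{$w_1$}{w1} continuity of the specific entropy}\label{sec:lattice}

Let $\rho$ and $\sigma$ be translation-invariant states of the spin lattice $\mathbb{Z}^d$.
The specific entropy $s(\rho)$ and the specific distance $w_1(\rho,\sigma)$ are the limits of $S(\rho_\Lambda)/|\Lambda|$ and $\|\rho_\Lambda-\sigma_\Lambda\|_{W_1}/|\Lambda|$ along boxes whose sides tend to infinity \cite[Sections 2 and 4]{DT}.

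\begin{thm}[Exact modulus of the specific entropy]\label{thm:lattice}
For all $0\le s_0\le\ln q$ and $0\le w\le1$,
\begin{equation}\label{eq:lattice}
\sup\left\{s(\rho):s(\sigma)=s_0,\ w_1(\rho,\sigma)\le w\right\}=\min\left\{s_0+\phi_*(w),\,\ln q\right\}.
\end{equation}
In particular, the optimal modulus of continuity of $s$ with respect to $w_1$ is $\phi_*$.
\end{thm}

\begin{proof}
The inequality $\le$ follows by applying Theorem \ref{thm:main} and Proposition \ref{prop:strict} to boxes, since $\phi_*$ is continuous and nondecreasing.

For the converse, let $\Lambda$ be a box with $n$ sites, and set
\begin{equation}
K=\lceil e^{ns_0}\rceil\,,\qquad k=\lfloor n\min\{w,w^*\}\rfloor\,,\qquad M=\min\left\{D_k,\lfloor N/K\rfloor\right\}.
\end{equation}
Choose $\lambda$ with at most $K$ atoms and with entropy $ns_0$.
Let $P$ be the product of $\lambda$ with the uniform distribution on $M$ errors of weight $k$.
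Then $P$ has at most $N$ atoms.
Proposition \ref{prop:random} and \eqref{eq:bit} give $\rho',\sigma'\in\mathcal{S}_\Lambda$ with
\begin{equation}
S(\sigma')=ns_0\,,\qquad\|\rho'-\sigma'\|_{W_1}\le nw\,,\qquad S(\rho')\ge ns_0+\ln M-\ln2\,.
\end{equation}
Since $\ln D_k=n\phi_*(w)+o(n)$, the last bound divided by $n$ tends to the right-hand side of \eqref{eq:lattice}.

We now use the periodic construction of \cite[Section 4]{DT}.
Tile $\mathbb{Z}^d$ with translates of $\Lambda$, put a copy of $\rho'$ on each tile, and average over the $n$ shifts of the tiling.
This gives a translation-invariant state $\rho$, and we build $\sigma$ from $\sigma'$ in the same way.
For each shift, a large box $\Lambda'$ consists of $|\Lambda'|/n-o(|\Lambda'|)$ whole tiles and $o(|\Lambda'|)$ further sites.
Averaging over the shifts changes the entropy by at most $\ln n$, so $s(\rho)=S(\rho')/n$ and $s(\sigma)=s_0$.
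Proposition \ref{prop:W1}(ii)--(iii) and the triangle inequality give $w_1(\rho,\sigma)\le w$.
It remains to let $n\to\infty$.
\end{proof}

\section{\texorpdfstring{$W_1$}{W1} continuity of the relative entropy}\label{sec:rel}

Fix a full-rank state $\gamma$ of one spin, and let $C=\Tr\,\gamma^{-1}\ge q^2$.
Let $\mathcal{R}_x$ be the channel that replaces the spin $x$ with $\gamma$.
For $0<w\le1-1/C$, define the channel
\begin{equation}
\mathcal{N}_w=\prod_{x\in\Lambda}\left((1-r)\,\mathrm{id}+r\,\mathcal{R}_x\right),\qquad r=\frac{wC}{C-1}\in(0,1]\,.
\end{equation}

\begin{thm}[$W_1$ continuity of the relative entropy]\label{thm:rel}
Let $0<w\le1-1/C$, and let $\rho,\sigma,\omega\in\mathcal{S}_\Lambda$ with $\|\rho-\sigma\|_{W_1}\le nw$.
Then
\begin{equation}
S\left(\rho\,\|\,\mathcal{N}_w(\omega)\right)\le S(\sigma\|\omega)+n\left(h_2(w)+w\ln(C-1)\right).
\end{equation}
\end{thm}

\begin{cor}[Relative entropies of resource]\label{cor:res}
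Let $\mathcal{M}\subseteq\mathcal{S}_\Lambda$ be a nonempty convex set with $\mathcal{R}_x(\mathcal{M})\subseteq\mathcal{M}$ for all $x$, and let $S(\rho\|\mathcal{M})=\inf_{\omega\in\mathcal{M}}S(\rho\|\omega)$.
If $\|\rho-\sigma\|_{W_1}\le nw$ with $0<w\le1-1/C$, then
\begin{equation}\label{eq:res}
\frac1n\left|S(\rho\|\mathcal{M})-S(\sigma\|\mathcal{M})\right|\le h_2(w)+w\ln(C-1)\,.
\end{equation}
\end{cor}

\begin{proof}
The set $\mathcal{M}$ contains $\gamma^{\otimes n}$, so both terms are finite.
Since $\mathcal{N}_w(\mathcal{M})\subseteq\mathcal{M}$, it suffices to take the infimum over $\omega\in\mathcal{M}$ in Theorem \ref{thm:rel} and then to exchange $\rho$ with $\sigma$.
\end{proof}

\begin{rem}
For closed $\mathcal{M}$ and $w\le1/2$, Ref. \cite[Proposition 3.1]{MSR} proves \eqref{eq:res} with right-hand side $3h_2(w)+6w\ln(q/\lambda_{\min}(\gamma))$.
Note that $C\le q/\lambda_{\min}(\gamma)$.
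For $\gamma=\Id/q$, the right-hand side of \eqref{eq:res} is $\phi(w)$.
This case covers the relative entropy of entanglement of bipartite spins.
It also covers the conditional entropy of any $X\subseteq\Lambda$ given $\Lambda\setminus X$, by taking for $\mathcal{M}$ the states of the form $q^{-|X|}\,\Id_X\otimes\omega_{\Lambda\setminus X}$.
The choice $\mathcal{M}=\{\Id/N\}$ returns \eqref{eq:DT}.
By Corollary \ref{cor:asym}, no smaller value than $\phi(w)$ works for all $n$ and $\mathcal{M}$ when $w\le w^*$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:rel}}

\begin{lem}\label{lem:log}
Let $M\in\mathcal{O}_\Lambda$ be positive semidefinite and nonzero, and let $\tau=(1-w)^{-n}\mathcal{N}_w^\dag(M)$.
Then $\tau$ is positive definite, $\tau\ge M$, and
\begin{equation}
\|\ln\tau\|_L\le\beta:=\ln\frac{(1-w)(C-1)}{w}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega=\sum_i|i\rangle\otimes|i\rangle$.
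The Choi matrix of $C\mathcal{R}_x-\mathrm{id}$ is $C\gamma\otimes\Id-|\Omega\rangle\langle\Omega|$.
It is positive semidefinite because $\langle\Omega|(C\gamma\otimes\Id)^{-1}|\Omega\rangle=1$.
Hence every $X\ge0$ satisfies $X\le C\mathcal{R}_x^\dag(X)$.
Consequently $X'=(1-r)X+r\mathcal{R}_x^\dag(X)$ satisfies
\begin{equation}
X'\ge(1-w)X\,,\qquad r\,\mathcal{R}_x^\dag(X)\le X'\le C(1-w)\,\mathcal{R}_x^\dag(X)=e^\beta r\,\mathcal{R}_x^\dag(X)\,.
\end{equation}
Iterating the two lower bounds over the sites gives $\tau\ge M$ and $\mathcal{N}_w^\dag(M)\ge r^n\,\Tr[\gamma^{\otimes n}M]\,\Id>0$.
The factors of $\mathcal{N}_w^\dag$ commute, so we may apply the one at $x$ last.
Since $\mathcal{R}_x^\dag(X)\in\mathcal{O}_{\Lambda\setminus x}$, we obtain $K\in\mathcal{O}_{\Lambda\setminus x}$ with $K\le\tau\le e^\beta K$.
The logarithm is operator monotone, so $0\le\ln\tau-\ln K\le\beta\,\Id$, and \eqref{eq:sandwich} applies.
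\end{proof}

Let $\omega'=\mathcal{N}_w(\omega)$, which has full rank.
Take $k$ copies of $\Lambda$ and a positive definite operator $M$ on them.
Let $\tau$ be the operator of Lemma \ref{lem:log} for these $kn$ spins.
Then
\begin{align}
\Tr[\rho^{\otimes k}\ln M]&\overset{\mathrm{(a)}}{\le}\Tr[\rho^{\otimes k}\ln\tau]\overset{\mathrm{(b)}}{\le}\Tr[\sigma^{\otimes k}\ln\tau]+kn\beta w\nonumber\\
&\overset{\mathrm{(c)}}{\le}k\,S(\sigma\|\omega)+\ln\Tr[\omega^{\otimes k}\tau]+kn\beta w\,.
\end{align}
Step (a) is operator monotonicity, and (b) uses Lemma \ref{lem:log} and Proposition \ref{prop:W1}(i)--(ii).
Step (c) combines the Gibbs variational principle with the Golden--Thompson inequality.
Now $\Tr[\omega^{\otimes k}\tau]=(1-w)^{-kn}\Tr[\omega'^{\otimes k}M]$ and $\beta w-\ln(1-w)=h_2(w)+w\ln(C-1)$.
Therefore
\begin{equation}\label{eq:measured}
\Tr[\rho^{\otimes k}\ln M]-\ln\Tr[\omega'^{\otimes k}M]\le k\,S(\sigma\|\omega)+kn\left(h_2(w)+w\ln(C-1)\right).
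\end{equation}

We finish with the pinching argument of Hiai and Petz \cite{HP}.
Let $\rho_k$ be the pinching of $\rho^{\otimes k}$ by the spectral projectors of $\omega'^{\otimes k}$.
There are at most $(k+1)^N$ such projectors, so $S(\rho_k)\le kS(\rho)+N\ln(k+1)$.
Choose $M=(\rho_k+\epsilon\Id)(\omega'^{\otimes k})^{-1}$, which is positive definite and invariant under the pinching.
As $\epsilon\downarrow0$, the left-hand side of \eqref{eq:measured} tends to
\begin{equation}
S(\rho_k\|\omega'^{\otimes k})\ge k\,S(\rho\|\omega')-N\ln(k+1)\,.
\end{equation}
Dividing by $k$ and letting $k\to\infty$ proves the theorem. \qed

\section{Equality in the continuity bound}\label{sec:exact}

A pure state is \emph{$k$-uniform} if all its marginals on $k$ spins are maximally mixed.
Let $t$ be the largest integer with $D_0+\ldots+D_t\le N$.

\begin{prop}\label{prop:necessary}
If $F(W)=\Psi(W)$ for arbitrarily small $W>0$, then a $2t$-uniform state of the $n$ spins exists.
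\end{prop}

The proof is in Appendix \ref{app:necessary}.

\begin{thm}[Exact moduli]\label{thm:exact}
The identity $F=\Psi$ holds for $n\le2$ and every $q$.
For $n=4$, it holds if and only if $q\ge3$.
\end{thm}

\begin{proof}
Suppose that $\Id=\sum_kP_k$ with orthogonal projectors $P_k$ such that
\begin{equation}\label{eq:layers}
\Tr P_k=|\{j:\ell_j=k\}|\,,\qquad\left\|P_k/\Tr P_k-P_0\right\|_{W_1}\le k\,.
\end{equation}
Let $p$ be the maximizer in \eqref{eq:primal} described there, and let $m_k$ be the probability that it gives to the weight $k$.
The state $\rho=\sum_km_kP_k/\Tr P_k$ has entropy $\Psi(W)$ and is at distance at most $W$ from the pure state $P_0$.
So \eqref{eq:layers} implies $F=\Psi$.

For $n\le2$, only the weights $0$ and $1$ occur in $\mathcal{B}$.
Take $P_1=\Id-P_0$, where $P_0$ is any pure state if $n=1$ and is maximally entangled if $n=2$.
Then $P_1/\Tr P_1$ and $P_0$ agree once a spin is discarded, which gives \eqref{eq:layers}.

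For $n=4$ we have $t=1$, and the weights $0$, $1$ and $2$ occur in $\mathcal{B}$.
There is no $2$-uniform state of four qubits \cite{HS}, so $F\ne\Psi$ for $q=2$ by Proposition \ref{prop:necessary}.
For every $q\ge3$ a $2$-uniform state $P_0$ of four spins exists, by \cite{GALRZ} for $q\ne6$ and by \cite{Rather} for $q=6$.
Label the spins $1,\ldots,4$, and let $Q_x$ be the sum of $A_uP_0A_u^\dag$ over the errors of weight $1$ at the site $x$.
By $2$-uniformity, $P_0,Q_1,\ldots,Q_4$ are mutually orthogonal projectors.
Set $P_1=\sum_xQ_x$ and $P_2=\Id-P_0-P_1$.
The ranks are those required by \eqref{eq:layers}, and the distance bound for $k=1$ follows from \eqref{eq:error}.

For $k=2$, consider the sum over the Weyl operators of the first spin,
\begin{equation}
\mathcal{T}(X)=\sum_{a=0}^{q^2-1}A_aXA_a^\dag=q\,\Id_1\otimes\Tr_1X\,,
\end{equation}
and let $R=\mathcal{T}(P_0)=P_0+Q_1$.
For $y\ne1$, the $q^4$ errors supported in $\{1,y\}$ map the range of $P_0$ onto mutually orthogonal lines.
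Hence $\mathcal{T}(P_0+Q_y)=\Id$, that is, $\mathcal{T}(Q_y)=\Id-R$.
Since $\mathcal{T}(\Id-R)=q^2(\Id-R)$, we get
\begin{equation}
\mathcal{T}(P_2)=(q^2-3)(\Id-R)=(q^2-3)\,\mathcal{T}(Q_2)\,.
\end{equation}
Thus $P_2/\Tr P_2$ and $Q_2/\Tr Q_2$ agree once the first spin is discarded, so their distance is at most $1$.
The latter state is at distance at most $1$ from $P_0$, which proves \eqref{eq:layers}.
\end{proof}

\begin{rem}\label{rem:large}
For each $q$ we have $F\neq\Psi$ for all large $n$.
Indeed, $t/n\to w^*$ by Stirling's formula.
For $q\ge3$ we have $\phi(1/4)<\ln q$, so $w^*>1/4$, while a $k$-uniform state requires $k\le n/2$.
For $q=2$ we have $\phi(1/6)<\ln2$, so $w^*>1/6$, while a $k$-uniform state of qubits requires $k\le n/3+2$ \cite{Rains}.
In both cases Proposition \ref{prop:necessary} excludes equality.
\end{rem}

\section{Perspectives}\label{sec:persp}

We have located the optimal $W_1$ modulus of continuity of the von Neumann entropy within one bit for every finite system, and exactly for infinite lattices.
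Two questions remain open.
\begin{enumerate}
\item Section \ref{sec:exact} shows that the exact value of $F$ depends on the existence of highly entangled states, so a closed formula for all $n$ and $q$ seems unlikely. We do not know whether $\sup_W(\Psi(W)-F(W))$ tends to zero as $n\to\infty$.
\item Theorem \ref{thm:maj} and its version with $\rho$ and $\sigma$ exchanged give two necessary conditions for a pair of spectra to be realized at distance at most $W$. It would be interesting to characterize all such pairs.
\end{enumerate}

\appendix

\section{Properties of the quantum \texorpdfstring{$W_1$}{W1} distance}\label{app:W1}

\begin{prop}[{\cite{DMTL}; see also \cite[Section 3 and Appendix A]{DT}}]\label{prop:W1}
Let $\rho,\sigma\in\mathcal{S}_\Lambda$.
\begin{enumerate}
\item[(i)] Every $H\in\mathcal{O}_\Lambda$ satisfies
\begin{equation}\label{eq:duality}
\left|\Tr[(\rho-\sigma)H]\right|\le\|H\|_L\,\|\rho-\sigma\|_{W_1}\,.
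\end{equation}
\item[(ii)] For states $\rho',\sigma'$ of a disjoint set of spins,
$\|\rho\otimes\rho'-\sigma\otimes\sigma'\|_{W_1}=\|\rho-\sigma\|_{W_1}+\|\rho'-\sigma'\|_{W_1}$.
\item[(iii)] We have $\|\rho-\sigma\|_{W_1}\le n$. If $\Tr_x\rho=\Tr_x\sigma$ for some $x$, then $\|\rho-\sigma\|_{W_1}\le1$.
\end{enumerate}
\end{prop}

Applying the factors of $A_u$ one at a time and using (iii), we obtain
\begin{equation}\label{eq:error}
\left\|A_u\sigma A_u^\dag-\sigma\right\|_{W_1}\le|u|\,.
\end{equation}

\section{Auxiliary proofs}\label{app:proofs}

\subsection{Proof of Corollary \ref{cor:asym}}\label{app:asym}

For $w\ne w^*$, the upper bounds follow from Theorem \ref{thm:main} and Proposition \ref{prop:strict}.
Proposition \ref{prop:random} with pure $\sigma$ gives $F(nw)\ge\widetilde S(p)$ for every distribution $p$ on $\mathcal{E}$ of mean weight at most $nw$.

Let $w<w^*$, and take $p=\pi_w$ from \eqref{eq:product}.
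For $0<\alpha<1$ we have $\ln(1+y)\le y^\alpha/\alpha$, and also $c\le2/N$.
Therefore
\begin{equation}
n\phi(w)-\widetilde S(\pi_w)\le\frac{c^\alpha}{\alpha}\sum_u\pi_w(u)^{1-\alpha}\le\frac2\alpha\,e^{-n\alpha\left(\ln q-R_{1-\alpha}\right)}\,,
\end{equation}
where $R_{1-\alpha}$ is the R\'enyi entropy of order $1-\alpha$ of the single-site marginal of $\pi_w$.
Since $R_{1-\alpha}\to\phi(w)<\ln q$ as $\alpha\to0$, a small fixed $\alpha$ gives the result.

Let $w>w^*$.
Choose $w^*<w'<\min\{w,1-q^{-2}\}$, and let $p$ be uniform on the errors of weight $k=\lfloor nw'\rfloor$.
Then $\widetilde S(p)\ge-\ln(c+1/D_k)$.
Both $Nc-1$ and $N/D_k$ are exponentially small, which gives the result.

Let $w=w^*$.
By \eqref{eq:intro}, it suffices to estimate $\Psi(nw^*)$.
Put $b=\phi'(w^*)>0$, and let $B_j$ be the binomial probabilities with parameters $n$ and $w^*$.
From \eqref{eq:product} and $\phi(w^*)=\ln q$ we get
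\begin{equation}\label{eq:binomial}
D_j=N\,e^{b(j-nw^*)}\,B_j\,.
\end{equation}
Here $B_j=O(n^{-1/2})$ uniformly in $j$, and $B_j=\Theta(n^{-1/2})$ for $|j-nw^*|\le\sqrt n$.
In particular, $\ell_N\le nw^*+1+\frac1b\ln n$ for large $n$.
Choosing $\beta=b-1/\ln n$ in the definition of $\Psi$ gives
\begin{equation}
e^{\Psi(nw^*)}\le N\sum_{j\le\ell_N}B_j\,e^{(j-nw^*)/\ln n}=O\left(Nn^{-1/2}\ln n\right).
\end{equation}
For the opposite inequality, let $k=\lfloor nw^*\rfloor$ and $m=\lfloor\frac1{4b}\ln n\rfloor$.
Choose a weight uniformly in $\{k-m,\ldots,k+m\}$, and then a uniform error of that weight.
The mean weight is $k\le nw^*$.
By \eqref{eq:binomial}, the number of atoms is $O(Nn^{-1/4}\ln n)$, which is at most $N$ for large $n$.
The entropy is
\begin{equation}
\ln(2m+1)+\frac1{2m+1}\sum_{j=k-m}^{k+m}\ln D_j=n\ln q-\frac12\ln n+\ln\ln n+O(1)\,,
\end{equation}
and \eqref{eq:primal} concludes the proof. \qed

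\subsection{Proof of Proposition \ref{prop:necessary}}\label{app:necessary}

Let $0<W<\overline W$ satisfy $F(W)=\Psi(W)$.
By compactness, there are $\rho$ and $\sigma$ at distance at most $W$ with
\begin{equation}
S(\rho)-S(\sigma)=\Psi(W)=\beta W+\ln Z(\beta)\,,
\end{equation}
where $p_\beta$ has mean weight $W$.
We let $W\to0$ along such values, with $n$ and $q$ fixed, so that $\beta\to\infty$.

Equality holds throughout \eqref{eq:chain}, and therefore in \eqref{eq:Gibbs} for every conditional distribution $P_k(\,\cdot\,|i)$.
Each of these has $N$ atoms, while $P_k$ has at most $N$ atoms in total.
Hence $P_k$ is concentrated on a single value of $i$, and the eigenvalues of $\rho$ are $\mu_j=e^{-\beta\ell_j}/Z(\beta)$.
It follows that $S(\rho)=\Psi(W)$ and that $\sigma=|\psi\rangle\langle\psi|$ is pure.

Apply Lemma \ref{lem:log} with $\gamma=\Id/q$ and $M=\sigma$, choosing the noise parameter that corresponds to $\beta$.
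The resulting operator is
\begin{equation}
\tau=\sum_{u\in\mathcal{E}}e^{-\beta|u|}\,A_u\sigma A_u^\dag\,,\qquad Y=\Tr\,\tau=\sum_{u\in\mathcal{E}}e^{-\beta|u|}\,.
\end{equation}
Since $\tau\ge\sigma$ and $\sigma$ is pure, operator monotonicity gives $\Tr[\sigma\ln\tau]\ge0$.
Then $-\Tr[\rho\ln\tau]\le\beta W$ by \eqref{eq:duality}.
Let $\nu_1\ge\ldots\ge\nu_N$ be the eigenvalues of $\tau/Y$.
We have
\begin{equation}
\sum_j\left(\sqrt{\mu_j}-\sqrt{\nu_j}\right)^2\overset{\mathrm{(a)}}{\le}\sum_j\mu_j\ln\frac{\mu_j}{\nu_j}\overset{\mathrm{(b)}}{\le}S(\rho\|\tau/Y)\le\ln\frac{Y}{Z(\beta)}\overset{\mathrm{(c)}}{=}O\left(e^{-\beta(t+1)}\right).
\end{equation}
Step (a) is the standard comparison between the Hellinger distance and the relative entropy, and (b) is von Neumann's trace inequality.
Step (c) holds because $\mathcal{B}$ contains the set $\mathcal{C}_0$ of all errors of weight at most $t$.

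Let $m=|\mathcal{C}_0|$ and $L=\sum_{u\in\mathcal{C}_0}|u|$.
For $j\le m$ we have $\mu_j\ge e^{-\beta t}/N$, so $\nu_j/\mu_j\to1$.
Since $Y$ and $Z(\beta)$ tend to $1$, the product of the $m$ largest eigenvalues of $\tau$ is $(1+o(1))\,e^{-\beta L}$.
This product is at most the $m$-th elementary symmetric polynomial of the eigenvalues.
By the Cauchy--Binet formula, that polynomial equals
\begin{equation}
\sum_{\mathcal{C}\subseteq\mathcal{E},\,|\mathcal{C}|=m}e^{-\beta\sum_{u\in\mathcal{C}}|u|}\det\Gamma_{\mathcal{C}}=e^{-\beta L}\left(\det\Gamma_{\mathcal{C}_0}+O(e^{-\beta})\right),
\end{equation}
where $\Gamma_{\mathcal{C}}$ is the Gram matrix of the unit vectors $A_u\psi$ with $u\in\mathcal{C}$.
Here we used that $0\le\det\Gamma_{\mathcal{C}}\le1$, and that every $\mathcal{C}\ne\mathcal{C}_0$ has total weight at least $L+1$.

We conclude that $\det\Gamma_{\mathcal{C}_0}\to1$.
Any limit point of the vectors $\psi$ achieves equality in Hadamard's inequality, so its images under the $A_u$ with $|u|\le t$ are orthonormal.
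Every Weyl operator of weight between $1$ and $2t$ is proportional to $A_u^\dag A_v$ for some distinct $u,v\in\mathcal{C}_0$, and hence has zero expectation in this limit state.
The limit state is therefore $2t$-uniform. \qed

\begin{thebibliography}{99}
\small
\bibitem{Orn} D. S. Ornstein, An application of ergodic theory to probability theory, Ann. Probab. 1, 43 (1973).
\bibitem{PW} Y. Polyanskiy and Y. Wu, Wasserstein continuity of entropy and outer bounds for interference channels, IEEE Trans. Inf. Theory 62, 3992 (2016).
\bibitem{DMTL} G. De Palma, M. Marvian, D. Trevisan and S. Lloyd, The quantum Wasserstein distance of order 1, IEEE Trans. Inf. Theory 67, 6627 (2021).
\bibitem{DT} G. De Palma and D. Trevisan, The Wasserstein distance of order 1 for quantum spin systems on infinite lattices, Ann. Henri Poincar\'e 24, 4237 (2023); arXiv:2210.11446.
\bibitem{GDL} F. Girardi, G. De Palma and L. Lami, New approaches to almost i.i.d.\ information theory, arXiv:2605.15114.
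\bibitem{MSR} G. Mazzola, D. Sutter and R. Renner, Robust generalized quantum Stein's lemma, arXiv:2605.16500.
\bibitem{GLHL} F. Girardi, K.-Y. Lee, M. Hayashi and L. Lami, Generalised quantum Stein's lemma more robust than ever, arXiv:2609.17309.
\bibitem{Aud} K. M. R. Audenaert, A sharp continuity estimate for the von Neumann entropy, J. Phys. A 40, 8127 (2007).
\bibitem{OW} T. J. Osborne and A. Winter, A quantum generalisation of Talagrand's inequality, online research note (2009).
\bibitem{EH} L. Eldar and A. W. Harrow, Local Hamiltonians whose ground states are hard to approximate, Proc. IEEE FOCS, 427 (2017).
\bibitem{McS} E. J. McShane, Extension of range of functions, Bull. Amer. Math. Soc. 40, 837 (1934).
\bibitem{KW} G. Kuperberg and N. Weaver, A von Neumann algebra approach to quantum metrics, arXiv:1005.0353.
\bibitem{EM} A. Ekert and C. Macchiavello, Quantum error correction for communication, Phys. Rev. Lett. 77, 2585 (1996).
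\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Mixed-state entanglement and quantum error correction, Phys. Rev. A 54, 3824 (1996).
\bibitem{HD} E. P. Hanson and N. Datta, Maximum and minimum entropy states yielding local continuity bounds, arXiv:1706.02212.
\bibitem{BCKLZ} M. Berta, P. Costa Rico, G. Kossmann, L. Lami and J. A. Zeiss, Sharp continuity of quantum conditional entropy, arXiv:2607.24687.
\bibitem{Wang} F.-Y. Wang, Harnack inequalities on manifolds with boundary and applications, J. Math. Pures Appl. 94, 304 (2010).
\bibitem{HP} F. Hiai and D. Petz, The proper formula for relative entropy and its asymptotics in quantum probability, Commun. Math. Phys. 143, 99 (1991).
\bibitem{HS} A. Higuchi and A. Sudbery, How entangled can two couples get?, Phys. Lett. A 273, 213 (2000).
\bibitem{GALRZ} D. Goyeneche, D. Alsina, J. I. Latorre, A. Riera and K. \.Zyczkowski, Absolutely maximally entangled states, combinatorial designs, and multiunitary matrices, Phys. Rev. A 92, 032316 (2015).
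\bibitem{Rather} S. A. Rather, A. Burchardt, W. Bruzda, G. Rajchel-Mieldzio\'c, A. Lakshminarayan and K. \.Zyczkowski, Thirty-six entangled officers of Euler: quantum solution to a classically impossible problem, Phys. Rev. Lett. 128, 080507 (2022).
\bibitem{Rains} E. M. Rains, Quantum shadow enumerators, IEEE Trans. Inf. Theory 45, 2361 (1999).
\end{thebibliography}

\end{document}
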